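# Unconditional flux laws for the stochastic two-dimensional Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian, Coti Zelati, Punshon-Smith and Weber derived the five third-order laws of the two-dimensional dual cascade from an unproved hypothesis on the solutions, weak anomalous dissipation. We replace it by a necessary and sufficient condition and show that any one of the laws implies the other four. We then prove flux laws with no dissipation hypothesis. In a symmetry class, and with a strong additional white noise on one box-scale mode, all five laws hold with their exact constants, uniformly as the viscosity vanishes. Without the additional noise, we give a forcing in the original class that produces a nonzero inverse energy flux.

## 1. Setting and results

### 1.1 The equation and the five laws

On the torus of side $\lambda$, with points $\mathbf x=(x,y)$, put $\kappa=2\pi/\lambda$. We write $\langle f\rangle$ for the spatial average and $\langle f,g\rangle=\langle fg\rangle$. All norms are averaged, so $\|f\|^2=\langle |f|^2\rangle=\sum_k|\hat f(k)|^2$.

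For $\nu>0$ and $\alpha,\gamma\ge0$, consider
$$
d\omega+u\cdot\nabla\omega\,dt=\big(\nu\Delta-\alpha(-\Delta)^{-2\gamma}\big)\omega\,dt+\sum_{j\ge0}\operatorname{curl}g_j\,d\beta_j,\qquad u=u[\omega]=\nabla^\perp\Delta^{-1}\omega. \tag{1}
$$
The $\beta_j$ are independent Brownian motions. The $g_j$ are smooth, divergence free and of mean zero.

The *stirring* $(g_j)_{j\ge1}$ has spectrum $\sigma(k)=\frac12\sum_{j\ge1}|\hat g_j(k)|^2$, energy input $\varepsilon=\sum\sigma$ and enstrophy input $\eta=\sum|k|^2\sigma$. As in [1, Assumption 1], we assume
$$
\varepsilon,\eta>0\text{ are independent of }\lambda,\qquad \sum|k|^6\sigma\le C_0,\qquad \lim_{\delta\to0}\sup_\lambda\sum_{|k|\le\delta}\sigma=0. \tag{2}
$$
Consequently $f(\ell):=\sup_\lambda\sum\sigma(k)\min(1,(\ell|k|)^{-1})\to0$ as $\ell\to\infty$.

The optional *pump* is
$$\operatorname{curl}g_0=2M\sqrt\eta\,\cos\kappa y,\qquad M\ge 0.$$
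The setting of [1] is $M=0$.

For fixed parameters, stationary solutions exist and their velocities have finite moments of all orders in $H^3$. See [7, Chapter 2] and [1, §2.1]; the friction is bounded and dissipative. This justifies Itô's formula, and taking expectations, for the functionals used below.

Let $\delta$ denote the increment by $\ell\mathbf n$. Let a bar denote expectation together with the average over $\mathbf x$ and over unit vectors $\mathbf n$. Set
$$
S_\omega=\overline{|\delta\omega|^2\,\delta u\cdot\mathbf n},\qquad S_0=\overline{|\delta u|^2\,\delta u\cdot\mathbf n},\qquad S_\parallel=\overline{(\delta u\cdot\mathbf n)^3},
$$
$$
\Pi_1=-\frac{S_\omega}{2\ell},\quad \Pi_2=\frac{4S_0}{\ell^3},\quad \Pi_3=\frac{8S_\parallel}{\ell^3},\quad \Pi_4=\frac{S_0}{2\ell},\quad \Pi_5=\frac{2S_\parallel}{3\ell}.
$$
Along a sequence of stationary solutions, the *direct laws* ($i=1,2,3$) say that, for some $\ell_n\to0$,
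$$\lim_{\ell_I\to0}\limsup_n\sup_{\ell_n\le\ell\le\ell_I}|\Pi_i(\ell)-\eta|=0.$$
The *inverse laws* ($i=4,5$) say that, for some $\ell_n\to\infty$,
$$\lim_{\ell_I\to\infty}\limsup_n\sup_{\ell_I\le\ell\le\ell_n}|\Pi_i(\ell)-\varepsilon|=0.$$

### 1.2 Previous results

The main theorem of [1] (Theorems 3.1 and 4.1 there) proves the five laws for $M=0$, $\nu,\alpha\to0$ and $\lambda\to\infty$. It assumes weak anomalous dissipation, a uniform version of
$$
\mathcal W:=\nu\,\mathbf E\|\omega\|^2+\alpha\,\mathbf E\|(-\Delta)^{-\gamma}\omega\|^2\longrightarrow0 .
$$
For $\alpha=0$, Dudley [2] characterized the direct laws by escape of the enstrophy dissipation to infinite frequency. Separately, he characterized the inverse laws by escape of the energy dissipation to zero frequency. He allows partial fluxes. The recent extensions to the $\beta$-plane [3] and to SQG [4] again assume weak anomalous dissipation.

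All of these results are conditional. Unconditional results are known for passive scalars [5], and for a transient inverse transfer near a deterministic vortex collapse [6]. To my knowledge, no family of stationary solutions of (1) was previously proved to satisfy any of the five laws with nonzero flux.

### 1.3 New results

Let $\mu(k)=(\nu|k|^2+\alpha|k|^{-4\gamma})\,\mathbf E|\hat u(k)|^2$ be the energy dissipation spectrum. Write $\sum'$ for sums over $|k|>\kappa$, and put
$$
\mathcal I={\sum}'\min(1,|k|^2)\,\mu(k),\qquad \varepsilon'={\sum}'\mu(k)\ \ge\ \mathcal I .
$$

**Theorem 1 (one law implies all five).** Assume (2), and let $M\ge0$ be arbitrary.

(a) With $C=C(\varepsilon,\eta,C_0)$, every stationary solution satisfies
$$
\begin{aligned}
|\Pi_i(\ell)-\eta|&\le C\big(\kappa^2+\ell^2+\ell^{-1}\sqrt{\mathcal I}\big),&& i=1,2,3,\quad 0<\ell\le1,\\
|\Pi_i(\ell)-\varepsilon|&\le C\big(\kappa^2\ell^2+f(\ell)+\min(\ell^2\mathcal I,\varepsilon')\big),&& i=4,5,\quad \ell\ge1 .
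\end{aligned}
$$

(b) Along any sequence with $\lambda_n\to\infty$, each one of the five laws is equivalent to $\mathcal I_n\to0$.

(c) If $M=0$ and $\alpha>0$, then $\mathcal I\le\mathcal W\le2\max(\nu/\alpha,\alpha/\nu)\,(\mathcal I+\kappa^2\varepsilon)$.

Theorem 1 thus contains the main theorem of [1]. It also shows that $\mathcal W\to0$ is necessary when $\nu$ and $\alpha$ are comparable.

Our main result verifies the criterion. Let $X$ be the space of mean-zero vorticities satisfying
$$\omega(-x,-y)=\omega(x,y)=\omega(x+\lambda/2,y).$$
If all $\operatorname{curl}g_j$ lie in $X$, then $X$ is invariant by pathwise uniqueness. The Krylov–Bogoliubov argument then gives a stationary solution in $X$.

**Theorem 2 (unconditional dual cascade).** Suppose that for $j\ge1$ each $\operatorname{curl}g_j$ lies in $X$ and has zero $x$-average. Put
$$d_*=\nu\kappa^2+\alpha\kappa^{-4\gamma},\qquad p=\nu\kappa^2/d_* .$$
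If $d_*\le\eta^{1/3}$ and $M\ge1$, then every stationary solution in $X$ satisfies
$$
\varepsilon'\le C\,\eta\,\kappa^{-2}p^{-4}M^{-1/24} \tag{3}
$$
with an absolute constant $C$.

In particular, assume also (2), $\lambda\ge2\pi$, $\alpha\le C_1\nu$ and $M\ge\lambda^{336+384\gamma}$. Then
$$
\begin{aligned}
|\Pi_i(\ell)-\eta|&\le C\big(\ell^2+\lambda^{-2}\ell^{-1}\big),&& i=1,2,3,\quad 0<\ell\le1,\\
|\Pi_i(\ell)-\varepsilon|&\le C\big(f(\ell)+\ell^2\lambda^{-2}\big),&& i=4,5,\quad \ell\ge1,
\end{aligned}\tag{4}
$$
with $C$ independent of $\nu,\alpha,\lambda,M$. Hence all five laws hold as $\lambda\to\infty$, on the ranges $\lambda^{-2}\ll\ell\ll1$ and $1\ll\ell\ll\lambda$.

Every even stirring spectrum supported on $\{k_1\in2\kappa\mathbb Z\setminus\{0\}\}$ can be realized, by using cosines. The force need not depend on $\nu$ or $\alpha$, so (4) persists as the Reynolds number tends to infinity with the force fixed. For the linear Stokes equation with the same force, $\varepsilon'=\varepsilon$ and every $\Pi_i$ vanishes.

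The last theorem needs no pump.

**Theorem 3 (unconditional inverse flux in the setting of [1]).** Let $M=\gamma=0$, $\lambda\in2\pi\mathbb N$ and $\alpha=4\nu\kappa^2$. Use the single stirring field
$$
g_1=\sqrt\varepsilon\sum_\pm\sqrt{2\mp\kappa}\;\frac{k_\pm^\perp}{|k_\pm|}\sin(k_\pm\cdot\mathbf x),\qquad k_\pm=(1,1\pm\kappa),
$$
which satisfies (2) with $\eta=2\varepsilon$. There is an absolute $c_0>0$ with the following property. Fix $\varepsilon\le c_0\nu^3$, and take any stationary solutions that are $2\pi$-periodic in $x$, with $\lambda_n\to\infty$. Such solutions exist. Then
$$\liminf_n\alpha_n\mathbf E\|u\|^2\ge\frac{\varepsilon^2}{200\nu^3}.$$
Moreover, along a subsequence both inverse laws hold with $\varepsilon$ replaced by some $\varepsilon^*\ge\varepsilon^2/(100\nu^3)$.

**What is not proved.** The full dual cascade with $M=0$ remains open. In Theorem 2 the pump injects far more than the stirring, so (2) holds for the stirring but not for the total noise. The fluxes equal the inputs of the stirring. For fixed $\lambda$ and $M$, the ranges we obtain stay finite as $\nu\to0$. Theorem 3 has fixed viscosity and captures only part of the energy input. The exponents are not optimized.

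**Sources of ideas.** Bessel-function forms of the flux identities appear in [8]. The link between the two cascades goes back to Fjørtoft [9]. The proof of Theorem 2 uses the enstrophy-minus-energy functional, as in [10], and a truncated form of the hypocoercive cross term for Kolmogorov flow [11]. It also uses Itô balances for Casimirs, as in [12]. Its physical mechanism is the one predicted by the quasi-linear theory of condensates [13], but we make no quasi-linear approximation. The mechanism of Theorem 3 is classical steady streaming by a mean Reynolds stress.

## 2. Proof of Theorem 1

Let $T=\mu-\sigma-\frac12|\hat g_0|^2$. The energy and enstrophy balances read $\sum T=\sum|k|^2T=0$. Put
$$\mathsf T(z)=\sum_k T(k)\,|k|^{-2}\,k^\perp\otimes k^\perp\, e^{ik\cdot z}.$$
In this notation, the Kármán–Howarth–Monin identities [1, §2.2 and §5.5] are
$$
S_\omega=-\frac2{\pi\ell}\int_{|z|\le\ell}\Delta\operatorname{tr}\mathsf T,\qquad S_0=\frac2{\pi\ell}\int_{|z|\le\ell}\operatorname{tr}\mathsf T,
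$$
$$
S_\parallel=\frac2{\ell^3}\int_0^\ell r^2S_0(r)\,dr+\frac2{\pi\ell^3}\int_{|z|\le\ell}z\otimes z:\mathsf T .
$$
They hold for every stationary solution.

Let
$$\Phi(s)=\frac{2J_1(s)}s,\qquad \Psi(s)=\frac{8J_2(s)}{s^2}=4\int_0^1t^3\Phi(st)\,dt .$$
The averages of $e^{ik\cdot z}$ and $|k|^{-2}(z\cdot k^\perp)^2e^{ik\cdot z}$ over $|z|\le\ell$ are $\Phi(\ell|k|)$ and $\frac{\ell^2}4\Psi(\ell|k|)$. Using $\sum T=0$, we obtain
$$
\Pi_i=-\sum|k|^2T(k)K_i(\ell|k|)\quad(i\le3),\qquad \Pi_i=\sum T(k)K_i(\ell|k|)\quad(i=4,5). \tag{5}
$$
Here $K_1=K_4=\Phi$, $K_5=\Psi$, $K_2=8(1-\Phi)/s^2$ and $K_3=12(1-\Psi)/s^2$. Each kernel satisfies
$$|K_i(s)|\le C\min(1,s^{-1}),\qquad |K_i(s)-1|\le C\min(1,s^2).$$

The identity $\sum T=0$ also eliminates the pump. For radial $h$,
$$
\sum Th=\varepsilon h(\kappa)-\sum\sigma h+{\sum}'\mu(k)\big(h(|k|)-h(\kappa)\big). \tag{6}
$$
Taking $h=|k|^2$ shows that the positive measure $\varrho=\sum'(|k|^2-\kappa^2)\mu(k)\,\delta_{|k|}$ has mass $\eta-\kappa^2\varepsilon$. Since $|k|^2\ge2\kappa^2$ in $\sum'$, it follows that $\sum'|k|^2\mu\le2\eta$.

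Now (5) and (6) give
$$
\Pi_i=\eta-\kappa^2\varepsilon-\int K_i(\ell s)\,d\varrho(s)+O(\ell^2)\qquad(i\le3), \tag{7}
$$
$$
\Pi_i=\varepsilon-{\sum}'\mu(k)\big(K_i(\ell\kappa)-K_i(\ell|k|)\big)+O\big(\kappa^2\ell^2+f(\ell)\big)\qquad(i=4,5). \tag{8}
$$
In (7) we used $\kappa^2\sum'\mu\,|K_i(\ell|k|)-K_i(\ell\kappa)|\le C\eta\kappa^2\ell^2$ and $\kappa^2\le\eta/\varepsilon$.

**(a)** For $\ell\le1$, Cauchy–Schwarz bounds the integral in (7) by
$$C\ell^{-1}{\sum}'|k|^2\mu\min(1,|k|^{-1})\le C\ell^{-1}\sqrt{2\eta\mathcal I}.$$
The sum in (8) is bounded by $C\sum'\mu\min(1,\ell^2|k|^2)\le C\min(\ell^2\mathcal I,\varepsilon')$ for $\ell\ge1$.

If the viscous and frictional parts of $\mu$ are treated separately, these two bounds become
$$C\ell^{-1}(\nu\mathbf E\|\omega\|^2)^{1/2}+C\alpha\mathbf E\|(-\Delta)^{-\gamma}\omega\|^2,\qquad C\nu\mathbf E\|\omega\|^2+C\ell^2\alpha\mathbf E\|(-\Delta)^{-\gamma}\omega\|^2 .$$
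This recovers the inertial ranges of [1].

**(b)** Sufficiency follows from (a).

Suppose one direct law holds. Let $\varrho_\infty$ be any vague limit point of $\varrho_n$ on $[0,\infty)$. Since $K_i$ vanishes at infinity, (7) gives $\int K_i(\ell s)\,d\varrho_\infty\to0$ as $\ell\to0$. By dominated convergence, $\varrho_\infty=0$. Hence
$$\mathcal I_n\le2\int\min(1,s^{-2})\,d\varrho_n\to0.$$

Suppose instead that one inverse law holds. For $K\in\{\Phi,\Psi\}$ we have $K<1$ on $(0,\infty)$ and $K(\infty)=0$. Also $1-K(s)$ is asymptotic to a positive multiple of $s^2$ at $0$. Therefore
$$K(s_0)-K(s)\ge c\min(1,s^2)\quad\text{whenever $s_0$ is small and }s\ge\sqrt2\,s_0 .$$
For fixed $\ell\ge1$, (8) yields
$$c\limsup_n\mathcal I_n\le\limsup_n|\Pi_i(\ell)-\varepsilon|+Cf(\ell).$$
Let $\ell\to\infty$.

**(c)** Mode $k$ contributes $(\nu|k|^2+\alpha|k|^{2-4\gamma})\mathbf E|\hat u(k)|^2$ to $\mathcal W$. This is at least $\min(1,|k|^2)\mu(k)$. It is at most $(1+\nu/\alpha)|k|^2\mu(k)$ for $|k|\le1$, and at most $(1+\alpha/\nu)\mu(k)$ for $|k|\ge1$. Finally, $\sum_{|k|=\kappa}\mu\le\varepsilon$ when $M=0$. ∎

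## 3. Proof of Theorem 2

The plan is as follows. Conservation laws keep the solution near a large shear flow. A commutator estimate shows that the shear removes the $x$-dependent part of the remainder. The $x$-independent part is not mixed, and we control it with Casimirs. These are exactly conserved by the nonlinearity, which makes the estimate uniform in the Reynolds number.

Until the last paragraph of this section, all constants are absolute.

### 3.1 Rescaling

Set $w(t,\mathbf x)=\sqrt{d_*/\eta}\;\omega(t/d_*,\mathbf x/\kappa)$ on the torus of side $2\pi$. With new Brownian motions,
$$
dw=-\big(R\,u[w]\cdot\nabla w+\mathcal Dw\big)dt+\sqrt2Me\,d\beta_0+\sum_{j\ge1}h_j\,d\beta_j .
$$
Here:

- $e=\sqrt2\cos y$ and $R=\eta^{1/2}d_*^{-3/2}\ge1$.
- The $h_j$ have zero $x$-average, and $\sum\|h_j\|^2=2$.
- $\mathcal D=p(-\Delta)+(1-p)(-\Delta)^{-2\gamma}$. Thus $\mathcal De=e$, and the symbol of $\mathcal D$ lies between $p|k|^2$ and $|k|^2$.

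With $e_n=\sqrt2\cos ny$, write
$$
w=Ae+\xi,\qquad \xi=\sum_{n\ge2}\zeta_ne_n+\theta,
$$
where $\theta$ has zero $x$-average. By the symmetries of $X$, all Fourier coefficients are real and $\xi$ is supported on $|k|\ge2$. Put
$$H=\|\nabla\xi\|,\qquad r=\|w\|,\qquad Y=r^2.$$
Since $\varepsilon'=\eta\kappa^{-2}\,\mathbf E\langle\xi,\mathcal D(-\Delta)^{-1}\xi\rangle\le\eta\kappa^{-2}\,\mathbf E\|\xi\|^2$, estimate (3) follows from
$$
\mathbf E\|\xi\|^2\le Cp^{-4}M^{-1/24}. \tag{9}
$$

Let $DF$ denote the $L^2$ gradient of a functional, and $\partial_hF$ its derivative in the direction $h$. The generator and its carré du champ are
$$
\mathcal LF=-\langle R\,u[w]\cdot\nabla w+\mathcal Dw,DF\rangle+M^2\partial_e^2F+\tfrac12\sum_j\partial_{h_j}^2F,
$$
$$
\Gamma(F,G)=2M^2\,\partial_eF\,\partial_eG+\sum_j\partial_{h_j}F\,\partial_{h_j}G .
$$
We have $\mathcal L(FG)=F\mathcal LG+G\mathcal LF+\Gamma(F,G)$. Stationarity gives $\mathbf E\,\mathcal LF=0$.

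### 3.2 Moment bounds

Let $B=1-(-\Delta)^{-1}$ and $Q=\langle w,Bw\rangle=\langle\xi,B\xi\rangle$. Then $\frac34\|\xi\|^2\le Q\le\|\xi\|^2$. The nonlinearity conserves both $Q$ and $Y$, so
$$
\mathcal LQ\le2-pH^2,\qquad \mathcal LY=2M^2+2-2A^2-2\langle\xi,\mathcal D\xi\rangle, \tag{10}
$$
$$
\Gamma(Q,Q)\le8Q,\qquad \Gamma(Y,Y)\le8M^2Y,\qquad |\Gamma(Y,Q)|\le8\|\xi\|^2. \tag{11}
$$

It follows that $\mathcal LQ^{m+1}\le(m+1)Q^m(2+4m-pH^2)$. Since $Q\le H^2$, induction gives
$$
\mathbf E\big[\|\xi\|^{2m}H^2\big]\le Cp^{-m-1},\qquad m=0,1,2. \tag{12}
$$

Next, $\mathbf E\mathcal LY=0$ gives $\mathbf EA^2\le2M^2$, and hence $\mathbf EY\le CM^2/p$. From
$$\mathcal L(YQ)\le Y(2-pH^2)+4M^2Q+8\|\xi\|^2$$
we then get
$$
\mathbf E\big[Y(1+H^2)\big]\le Cp^{-2}M^2. \tag{13}
$$

We also need to know that the shear is rarely weak. For $s\ge1$ and $V_s=(Y+s^2)^{1/2}$,
$$
\mathcal LV_s=\frac{\mathcal LY}{2V_s}-\frac{\Gamma(Y,Y)}{8V_s^3}\ge\frac{M^2s^2}{V_s^3}-|A|-H^2 .
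$$
Thus $M^2s^2\,\mathbf EV_s^{-3}\le CM/p$, which gives
$$
\mathbf P(r\le s)\le \frac{Cs}{pM}\qquad(s\ge1). \tag{14}
$$

### 3.3 The $x$-dependent modes

**Lemma 4.** $\mathbf E\big[r\|\theta\|^2\big]\le Cp^{-3/2}M^{2/3}$.

*Proof.* Put $\varphi=B\theta$. Direct computation gives
$$
-u[w]\cdot\nabla w=\sqrt2A\sin y\;\partial_x\varphi-u[\xi]\cdot\nabla\xi . \tag{15}
$$
For $m\ne0$, write $\varphi_n=\hat\varphi(m,n)$ and $b_n=1-(m^2+n^2)^{-1}$, suppressing the index $m$. Only even $m$ occur, so $\frac34\le b_n\le1$. The first term of (15) contributes
$$\frac{RA}{\sqrt2}\,m\,b_n(\varphi_{n-1}-\varphi_{n+1})$$
to the drift of $\varphi_n$.

Fix an integer $N\ge1$. Let $a_n$ be $n+\frac12$ truncated to the interval $[-N-\frac12,N+\frac12]$. Then $\iota_n:=a_n-a_{n-1}=\mathbf 1_{|n|\le N}$. Define
$$
G=\sum_{m\ne0}\sum_n\frac{a_n}m\,\varphi_n\varphi_{n+1}.
$$
The first term of (15) contributes $RA\mathcal P/\sqrt2$ to $\mathcal LG$, where
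$$
\begin{aligned}
\mathcal P&=\sum_{m,n}b_n(\varphi_{n-1}-\varphi_{n+1})(a_n\varphi_{n+1}+a_{n-1}\varphi_{n-1})\\
&=\frac12\sum_{m,n}\iota_nb_n(\varphi_{n-1}+\varphi_{n+1})^2+\sum_{m,n}c_n\varphi_n^2,
\end{aligned}
$$
$$
c_n=\tfrac12(a_n+a_{n-1})(b_{n+1}-b_{n-1})+\tfrac12b_{n+1}(\iota_n-\iota_{n+1})+\tfrac12b_{n-1}(\iota_n-\iota_{n-1}).
$$
The first term of $c_n$ is nonnegative, because both factors have the sign of $n$. The other two have a nonnegative sum except at $|n|=N+1$, where their sum is at least $-\frac12$. Also $\sum_{m,n}(\varphi_{n-1}+\varphi_{n+1})^2=4\|\varphi\cos y\|^2$. Therefore
$$
\mathcal P\ge\tfrac32\|\varphi\cos y\|^2-CN^{-2}H^2. \tag{16}
$$

We now bound the other terms. From the definition of $G$,
$$|G|\le CN\|\xi\|^2,\qquad \|DG\|_{H^1}\le CNH,\qquad |\partial_h^2G|\le CN\|h\|^2,\qquad \partial_eG=0 .$$
Hence $|\langle\mathcal Dw,DG\rangle|\le CNH^2$. By the embedding $H^1\subset L^4$,
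$$
|\langle u[\xi]\cdot\nabla\xi,DG\rangle|\le\|u[\xi]\|_{L^4}\,H\,\|DG\|_{L^4}\le CN\|\xi\|H^2 .
$$
Moreover $\Gamma(A,G)=0$, and
$$\mathcal LA=-A+R\langle\xi,u[\xi]\cdot\nabla e\rangle=-A+O(R\|\xi\|^2).$$

Divide the identity $\mathbf E\mathcal L(AG)=0$ by $R\ge1$. Cauchy–Schwarz, (12) and (13) give
$$
\mathbf E[A^2\mathcal P]\le CN\,\mathbf E\big[|A|(1+\|\xi\|)(1+H^2)+\|\xi\|^4\big]\le Cp^{-2}NM .
$$
With (16), (13) and $N=\lceil M^{1/3}\rceil$, we obtain
$$\mathbf E\big[A^2\|\varphi\cos y\|^2\big]\le Cp^{-2}M^{4/3}.$$

Finally, $\langle\partial_y(\varphi^2\sin y\cos y)\rangle=0$ implies
$$
\|\varphi\|^2\le2\|\varphi\cos y\|^2+2\|\varphi\cos y\|\,\|\partial_y\varphi\|\le4\|\varphi\cos y\|\,H .
$$
By Cauchy–Schwarz, $\mathbf E[|A|\,\|\theta\|^2]\le Cp^{-3/2}M^{2/3}$. The lemma follows from $r\le|A|+\|\xi\|$ and (12). ∎

### 3.4 Casimirs that measure the $x$-independent modes

For $n\ge2$, define a polynomial of degree $n+1$ on $[-\sqrt2,\sqrt2]$ by
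$$
P_n(\sqrt2\cos y)=\frac{\cos(n+1)y}{n+1}-\frac{\cos(n-1)y}{n-1}.
$$
Then
$$
\langle P_n(\pm e)\rangle=0,\qquad P_n'(\pm e)=(\pm1)^ne_n. \tag{17}
$$
By Markov's inequality, $|P_n^{(j)}|\le Cn^{2j}$ on this interval for $j\le3$. Extend $P_n$ to $\mathbb R$ by its cubic Taylor polynomials at the endpoints, multiplied by a fixed cutoff. Then $\|P_n\|_{C^3(\mathbb R)}\le Cn^6$.

For $w\ne0$, set
$$Z_n(w)=r\,\langle P_n(w/r)\rangle .$$

**Lemma 5.** Let $\varsigma=\operatorname{sgn}A$, with $\varsigma=1$ if $A=0$. Let $\mathcal D_n\in[pn^2,n^2]$ be the eigenvalue of $\mathcal D$ on $e_n$. Then
$$
|Z_n-\varsigma^n\zeta_n|\le Cn^6\|\xi\|^2/r, \tag{18}
$$
$$
|\mathcal LZ_n+\mathcal D_n\varsigma^n\zeta_n|\le Cn^6\Big(\frac{1+H^2}r+\frac{M^2\|\xi\|^2}{r^3}\Big), \tag{19}
$$
$$
\Gamma(Z_n,Z_n)\le Cn^{12}\Big(\frac{M^2\|\xi\|^4}{r^4}+\frac{\|\xi\|^2}{r^2}\Big). \tag{20}
$$

*Proof.* Put $v=w/r$ and $z=v-\varsigma e$. Since $0\le1-|A|/r\le\|\xi\|^2/r^2$, we have
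$$\|z\|\le2\|\xi\|/r,\qquad \|z\|_{H^1}\le CH/r,\qquad \langle z,e_n\rangle=\zeta_n/r .$$
Taylor's formula at $\varsigma e$ and (17) give (18).

Let $\rho=\langle P_n(v)-vP_n'(v)\rangle$ and $h_\perp=h-\langle h,v\rangle v$. Differentiation gives
$$
DZ_n=P_n'(v)+\rho v,\qquad \partial_h^2Z_n=r^{-1}\big(\langle P_n''(v)h_\perp^2\rangle+\rho\|h_\perp\|^2\big).
$$
By (17), $\rho$ vanishes at $v=\varsigma e$, so $|\rho|\le Cn^6\|z\|$. Also
$$\nabla\big(P_n'(v)-P_n'(\varsigma e)\big)=P_n''(v)\nabla z+\varsigma\big(P_n''(v)-P_n''(\varsigma e)\big)\nabla e .$$
Using $\|v\|_{H^1}\le C(1+H/r)$ and $\|\xi\|\le\min(r,H)$, we find that $E_n:=DZ_n-\varsigma^ne_n$ satisfies
$$
\|E_n\|\le Cn^6\|\xi\|/r,\qquad \|E_n\|_{H^1}\le Cn^6H/r .
$$

*Nonlinearity.* The function $DZ_n$ is a function of $w$, so $\langle u[w]\cdot\nabla w,DZ_n\rangle=0$.

*Dissipation.* By homogeneity, $\langle w,DZ_n\rangle=Z_n$. Since $\mathcal Dw=w+(\mathcal D-1)\xi$,
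$$
\begin{aligned}
\langle\mathcal Dw,DZ_n\rangle&=Z_n+(\mathcal D_n-1)\varsigma^n\zeta_n+\langle(\mathcal D-1)\xi,E_n\rangle\\
&=\mathcal D_n\varsigma^n\zeta_n+O(n^6H^2/r).
\end{aligned}
$$

*Itô terms.* We have $|\partial_h^2Z_n|\le Cn^6\|h_\perp\|^2/r$ and $\|e_\perp\|=\|\xi\|/r$. This completes the proof of (19).

For (20), note that $h_j\perp e_n$, so $|\partial_{h_j}Z_n|\le\|h_j\|\,\|E_n\|$. Since $\varsigma e=w/r-z$,
$$
\varsigma\,\partial_eZ_n=\frac{Z_n-\varsigma^n\zeta_n}r-\langle E_n,z\rangle=O\big(n^6\|\xi\|^2/r^2\big).
$$
These two bounds give (20). ∎

### 3.5 Conclusion

Lemma 5 degenerates when the shear is weak, so in that region we use $Q$ instead. Let $M^{-1}\le\delta\le1$ and let $N\ge2$ be a new integer. Define
$$
\mathcal C=\sum_{n=2}^N(1-n^{-2})Z_n^2,\qquad \chi=\chi_0\big(Y/(\delta M)^2\big),\qquad V=(1-\chi)Q+\chi\,\mathcal C .
$$
Here $\chi_0$ is smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. Introduce the error terms
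$$
\mathcal R=\frac{r\|\theta\|^2}{\delta M}+\frac{H^2}{N^2},\qquad \mathcal E=\frac{N^{13}}{\delta^3M}(1+\|\xi\|)^4(1+H^2).
$$

On $\{r\ge\delta M\}$ we have $\|\theta\|^2+\sum_{n>N}\zeta_n^2\le\mathcal R$. By (18), $|Z_n|\le Cn^6\|\xi\|$. Apply Lemma 5 and $\mathcal LZ_n^2=2Z_n\mathcal LZ_n+\Gamma(Z_n,Z_n)$, and sum over $n$. On this set we get
$$
\mathcal L\mathcal C\le-p\|\xi\|^2+\mathcal R+C\mathcal E,\qquad |\mathcal C-Q|\le\mathcal R+C\delta^2\mathcal E, \tag{21}
$$
$$
|\mathcal C-Q|\le CN^{13}\|\xi\|^2,\qquad \Gamma(\mathcal C,\mathcal C)^{1/2}\le C\delta\,\mathcal E. \tag{22}
$$

The derivatives of $\chi$ are supported in $\{\delta M\le r\le2\delta M\}$. There, (10) and (11) give
$$
|\mathcal L\chi|\le C\delta^{-2}\Big(1+\frac{H^2}{M^2}\Big),\qquad \Gamma(\chi,\chi)\le C\delta^{-2},\qquad |\Gamma(\chi,Q)|\le\frac{C\|\xi\|^2}{\delta^2M^2}.
$$
Now expand
$$
\mathcal LV=(1-\chi)\mathcal LQ+\chi\,\mathcal L\mathcal C+(\mathcal C-Q)\mathcal L\chi+\Gamma(\chi,\mathcal C-Q).
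$$
In the third term, use (22) for the part containing $H^2/M^2$ and (21) for the rest. In the fourth, apply Cauchy–Schwarz to $\Gamma(\chi,\mathcal C)$. The result is
$$
\mathcal LV\le-p\|\xi\|^2+2\cdot\mathbf 1_{\{r\le2\delta M\}}+C\delta^{-2}\mathcal R+C\mathcal E .
$$
Take expectations and use (12), (14) and Lemma 4:
$$
p\,\mathbf E\|\xi\|^2\le Cp^{-3}\big(\delta+\delta^{-3}M^{-1/3}+\delta^{-2}N^{-2}+N^{13}\delta^{-3}M^{-1}\big).
$$
Choose $\delta=M^{-1/24}$ and $N=\lceil M^{1/16}\rceil+1$. The four terms are at most constant multiples of $M^{-1/24}$, $M^{-5/24}$, $M^{-1/24}$ and $M^{-1/16}$. This proves (9), and hence (3).

Under the additional assumptions of Theorem 2, $p^{-1}\le C\lambda^{2+4\gamma}$. So (3) gives
$$\mathcal I\le\varepsilon'\le C\lambda^{10+16\gamma}M^{-1/24}\le C\lambda^{-4}.$$
Theorem 1(a) now yields (4). ∎

## 4. Proof of Theorem 3

The noise is $2\pi$-periodic in $x$, so stationary solutions with this period exist by the Krylov–Bogoliubov argument. Let $\theta$ be $\omega$ minus its $x$-average, and write $u=(U(y),0)+v$ with $v=u[\theta]$. Put
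$$h=\operatorname{curl}g_1,\qquad c(y)=\cos2\kappa y,\qquad \tau=\mathbf E\langle c\,v_1v_2\rangle .$$
We first show that the mean stress $\tau$ stays away from zero as $\kappa\to0$. Constants in this section are absolute.

**Step 1: moments.** The balances give $\mathbf E\|\omega\|_{H^1}^2\le3\varepsilon/\nu$. Itô's formula for $\langle\omega^4\rangle$ gives
$$12\nu\,\mathbf E\langle\omega^2|\nabla\omega|^2\rangle\le6\,\mathbf E\langle\omega^2h^2\rangle\le C\varepsilon^2/\nu .$$
The inequality $|a-b|^2\le2\big|a|a|-b|b|\big|$ implies $\sup_x\theta^2\le4\int_0^{2\pi}|\omega\,\partial_x\omega|\,dx$ for every $y$. Hence
$$
\mathbf E\|\theta\|_{L^4}^4\le C\varepsilon^2/\nu^2. \tag{23}
$$

**Step 2: the stress.** Let $\mathsf K=\partial_x\partial_y\Delta^{-3}$, with symbol $k_1k_2|k|^{-6}$. Apply Itô's formula to $G(\theta)=\langle c\,\theta\,\mathsf K\theta\rangle$.

*Nonlinear terms.* On functions with zero $x$-average, $\Delta^{-1}$ is convolution on the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ with $\frac1{2\pi}\log|1-e^{ix-|y|}|$. This kernel and its gradient are integrable against $1+|y|$. The operators $\theta\mapsto v$, $\mathsf K$ and $\mathsf K\partial_x$ are products of $\Delta^{-1}$ and components of $\nabla\Delta^{-1}$. Their kernels therefore have the same property, independently of $\lambda$.

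It follows that $v\cdot\nabla\omega$ contributes at most $C\|\theta\|_{L^4}^2\|\nabla\omega\|$ in absolute value. After integration by parts in $x$, the term $U\partial_x\theta$ contributes
$$-\big\langle c\,\theta\,\big(\mathsf K\partial_x(U\theta)-U\,\mathsf K\partial_x\theta\big)\big\rangle .$$
Since $\|U(\cdot-s)-U\|\le|s|\,\|\omega\|$, this is at most $C\|\theta\|_{L^4}^2\|\omega\|$ in absolute value. By (23), the expected nonlinear contribution is $O((\varepsilon/\nu)^{3/2})$.

*Dissipative terms.* For real Fourier multiplier operators with symbols $a,b$, and with $k'=k\pm(0,2\kappa)$,
$$
\langle c\;a(D)\theta\;b(D)\theta\rangle=\frac12\sum_\pm\sum_ka(k)\overline{b(k')}\,\hat\theta(k)\overline{\hat\theta(k')} .
$$
Consider the three pairs $(\Delta,\mathsf K)$, $(1,\Delta\mathsf K)$ and $(-\partial_y\Delta^{-1},\partial_x\Delta^{-1})$. For each of them,
$$a(k)\overline{b(k')}=-k_1k_2|k|^{-4}+O(\kappa)\quad\text{uniformly on }|k_1|\ge1.$$
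So the viscous term contributes $2\nu\tau+O(\kappa\varepsilon)$ in expectation. Friction contributes $O(\kappa^2\varepsilon)$.

*Itô term.* The two cosines in $h$ have amplitudes $2\sqrt\varepsilon\,(1+O(\kappa))$. The symbol of $\mathsf K$ at $k_\pm$ is $\frac18+O(\kappa)$. Also $\langle c\cos(k_+\cdot\mathbf x)\cos(k_-\cdot\mathbf x)\rangle=\frac14$, and the diagonal terms vanish. Thus the Itô term is $G(h)=\varepsilon/4+O(\kappa\varepsilon)$.

Stationarity now gives
$$
\Big|2\nu\tau+\frac\varepsilon4\Big|\le C\varepsilon\Big(\kappa+\sqrt{\varepsilon/\nu^3}\Big).
$$
If $c_0$ and $\kappa$ are small, then $|\tau|\ge\varepsilon/(10\nu)$.

**Step 3: the mean flow.** The $x$-average of $u_2\omega$ is $-\partial_y$ of the $x$-average of $v_1v_2$. Testing (1) against $c$ therefore gives
$$(4\nu\kappa^2+\alpha)\,\mathbf E\langle c\,\omega\rangle=-4\kappa^2\tau .$$
Hence $\mathbf E|\hat\omega(0,2\kappa)|^2\ge\tau^2/(4\nu^2)$. On the pair of modes $\pm(0,2\kappa)$, friction and viscosity each dissipate energy at the rate
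$$
2\nu\,\mathbf E|\hat\omega(0,2\kappa)|^2\ge\frac{\varepsilon^2}{200\nu^3}. \tag{24}
$$
This proves the first assertion.

**Step 4: the laws.** The measures $m_n=\sum_k\mu(k)\,\delta_{|k|}$ have mass $\varepsilon$ and second moment $\eta$. A subsequence therefore converges weakly on $[0,\infty)$ to a measure $m$. By (24),
$$\varepsilon^*:=m(\{0\})\ge\frac{\varepsilon^2}{100\nu^3}.$$
By (5), $\Pi_i(\ell)=\int K_i(\ell s)\,dm_n(s)+O(\varepsilon/\ell)$ for $i=4,5$.

These integrals are equi-Lipschitz in $\ell$, so they converge locally uniformly to $\int K_i(\ell s)\,dm(s)$. The convergence is then uniform on $[1,\ell_n]$ for some $\ell_n\to\infty$ with $\ell_n\le\lambda_n$. Finally, $\int K_i(\ell s)\,dm(s)\to\varepsilon^*$ as $\ell\to\infty$ by dominated convergence. ∎

## References

1. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, *Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier–Stokes equations*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1905.03299.
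2. E. Dudley, *Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$*, arXiv:2305.05717.
3. Y. Cacchiò, A. Hannani, G. Staffilani, *Two-dimensional β-plane turbulence: dual cascade and zonal jets*, arXiv:2608.22021.
4. R. Liu, K. Lu, Z. Wang, *Mixed third-order flux laws for dual cascade in the stochastic SQG equation*, arXiv:2606.26788.
5. J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Lagrangian chaos and scalar advection in stochastic fluid mechanics*, J. Eur. Math. Soc. 24 (2022).
6. T. T. Nguyen, *Inverse energy transfer for 2D Navier–Stokes near a self-similar vortex collapse*, arXiv:2611.18269.
7. S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.
8. J.-H. Xie, O. Bühler, *Exact third-order structure functions for two-dimensional turbulence*, J. Fluid Mech. 851 (2018).
9. R. Fjørtoft, *On the changes in the spectral distribution of kinetic energy for twodimensional, nondivergent flow*, Tellus 5 (1953).
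10. C. Marchioro, *An example of absence of turbulence for any Reynolds number*, Comm. Math. Phys. 105 (1986).
11. D. Wei, Z. Zhang, *Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method*, Sci. China Math. 62 (2019).
12. S. Kuksin, O. Penrose, *A family of balance relations for the two-dimensional Navier–Stokes equations with random forcing*, J. Stat. Phys. 118 (2005).
13. A. Frishman, *The culmination of an inverse cascade: mean flow and fluctuations*, Phys. Fluids 29 (2017); arXiv:1710.09250.
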